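\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
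\newcommand{\cof}{\mathrm{cof}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Mul}{\mathrm{Mul}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Cospan}{\mathrm{Cospan}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GrCob}{\mathrm{GrCob}}
\newcommand{\GFT}{\mathrm{GFT}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Tr}{\mathrm{Tr}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\ot}{\leftarrow}
\newcommand{\ul}[1]{\underline{#1}}

\begin{document}

\title{Graph field theories and transfers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bianchi has shown that an oriented Poincar\'e duality space $M$ over an $E_\infty$-ring spectrum $R$ determines a graph field theory: a symmetric monoidal $R$-linear functor on graph cobordisms between spaces, with value $\mathrm{map}(X,M)\otimes R$ at $X$, extending the basic operations of string topology. We give a shorter proof of this theorem in full generality.

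Like the original proof, ours takes as given the Barkan--Steinebrunner presentation of graph cobordisms between finite sets, which already enters the statement. We apply it to a category of spans equipped with transfers, obtained by Day convolution. The key lemma says that slant product with the fundamental class is an equivalence between spaces of transfers. It shows that $M$ is a Frobenius coalgebra, and it also identifies the Chas--Sullivan operation. No $(\infty,2)$-categories, Beck--Chevalley transformations or Poincar\'e pairs are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{String operations}
Let $R$ be an $E_\infty$-ring spectrum and let $M$ be a closed $R$-oriented topological manifold of dimension $d$. Since the work of Chas and Sullivan \cite{CS}, many operations have been found between the homology groups of the mapping spaces $M^X=\map(X,M)$. Three of them are basic.
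\begin{enumerate}
\item Restriction along a map $Y\to X$ gives $H_*(M^X;R)\to H_*(M^Y;R)$.
\item If $Y=X\sqcup *$, crossing with the fundamental class gives $H_*(M^X;R)\to H_{*+d}(M^Y;R)$.
\item If $Y$ is obtained from $X$ by attaching a 1-cell, then $M^Y\to M^X$ is a homotopy pullback of the diagonal of $M$. Collapsing onto a neighbourhood of the diagonal and applying the Thom isomorphism gives $H_*(M^X;R)\to H_{*-d}(M^Y;R)$.
\end{enumerate}
The Chas--Sullivan product is (3), for an arc joining two circles, followed by (1).

\subsection{Graph cobordisms}
Informally, a graph cobordism from $Y$ to $X$ is a cospan $Y\to W\ot X$ in which $W$ arises from $X$ by attaching finitely many vertices and edges. Applying (2) for each vertex, (3) for each edge and then (1), we get an operation of degree $d\cdot\chi(W,X)$.

Bianchi \cite{Bia} organises graph cobordisms into a symmetric monoidal $\infty$-category $\GrCob$, with morphism spaces $\fM_\Gr(Y,X)$. Degrees and signs are recorded by local systems $\xi_d^R$ of invertible $R$-modules on these spaces. The twisted chains $\colim_{\fM_\Gr(Y,X)}\xi_d^R$ are the morphism objects of a symmetric monoidal category $\GrCob_!\xi_d^R$, enriched in $R$-module spectra. We recall the definitions in Section~\ref{sec:grcob}.

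\subsection{Graph field theories}
The purpose of this article is to give a shorter proof of the main theorem of \cite{Bia}.

\begin{athm}[Bianchi]\label{thm:A}
Let $R$ be an $E_\infty$-ring spectrum and let $d\ge0$. Every oriented $R$-Poincar\'e duality space $M$ of dimension $d$ determines a symmetric monoidal $\Mod_R$-enriched functor
\[
\GFT_M\colon(\GrCob_!\xi_d^R)^\op\to\Mod_R
\]
with the following properties.
\begin{itemize}
\item[(i)] Its value at a space $X$ is $M^X\otimes R$.
\item[(ii)] On homology it induces the operations (1) and (2) and, when $M$ is a closed manifold, the operation (3).
\item[(iii)] The assignment $M\mapsto\GFT_M$ is a functor on the $\infty$-groupoid of oriented $R$-Poincar\'e duality spaces of dimension $d$. An oriented equivalence $f$ acts at $X$ by $f^X\otimes R$.
\end{itemize}
Its effect on morphism objects is thus a family of $R$-linear maps
\[
\Big(\colim_{\fM_\Gr(Y,X)}\xi_d^R\Big)\otimes_R(M^X\otimes R)\to M^Y\otimes R.
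\]
\end{athm}

Our proof is built on the following notion. A \emph{transfer} along a map $Z\to P$ is a map from the chains on $E$ to the chains on $E\times_PZ$, possibly twisted, which is natural in the space $E$ over $P$. Operation (2) is a transfer along $M\to *$, and (3) is a transfer along the diagonal; both are evaluated at $E=M^X$. So it is enough to choose coherent transfers along $M^G\to M^A$, for graphs $G$ attached to finite sets $A$.

In Section~\ref{sec:transfers} we show that spans with a transfer form a symmetric monoidal category, and that $M$ is a Frobenius coalgebra in it. A theorem of Barkan--Steinebrunner (Theorem~\ref{thm:BS}) then supplies the coherent transfers. Evaluating them gives $\GFT_M$ and properties (i) and (iii), in Section~\ref{sec:GFT}. Property (ii) is proved in Section~\ref{sec:basic}. Poincar\'e duality enters the construction only through Lemma~\ref{lem:slant}.

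We do not reprove Theorem~\ref{thm:BS}, which concerns only finite sets and graphs. It is also an input to the original proof, and it is needed to state Theorem~\ref{thm:A}, because it defines $\xi_d^R$. Our other inputs are standard, the main one being Lurie's relative Day convolution.

\subsection{Related work}
\begin{description}[style=unboxed,leftmargin=0cm]
\item[The original proof] In \cite{Bia} the Frobenius algebra is the category of parametrised $R$-modules over $M$, placed in a lax slice of the $(\infty,2)$-category of presentable $R$-linear categories. A $C_2$-equivariant copairing is written down, and the triangle identity is checked with Beck--Chevalley transformations. The result is compared with an $(\infty,2)$-functor on spans, and (3) is identified using duality for Poincar\'e pairs. Sections~\ref{sec:transfers}--\ref{sec:basic} replace these steps. We take from \cite{Bia} the plan of applying Theorem~\ref{thm:BS} to an auxiliary category, as well as the definitions and the treatment of twists in Section~\ref{sec:grcob}. We do not compare the two resulting functors.

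\item[Frobenius algebras] As reported in \cite{Bia}, Barkan and Steinebrunner have obtained the part of the theory that concerns closed graphs, and have considered the category that we call $\cV$. Bianchi and Zhang \cite{BZ} extend Theorem~\ref{thm:BS} to a universal property of $\GrCob$, in terms of factorization homology. They point out that this does not recover Theorem~\ref{thm:A} when $M$ is not simply connected. We do not use their theorem.

\item[Transfers] Our transfers form an operational bivariant theory in the sense of Fulton and MacPherson \cite{FM}. Umkehr maps are treated through parametrised spectra in \cite{CK,ABG,Lah}, and categories of natural operations appear in \cite{Wahl}. The reading of Poincar\'e duality as a duality datum is Costenoble--Waner duality \cite{MS,Cno}. Computing the slant product of the diagonal class with the fundamental class is classical \cite[\S11]{MSt}. What we add is the construction of a symmetric monoidal category of transfers by Day convolution, and the proof of Theorem~\ref{thm:A} that results.
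\end{description}

\section{Preliminaries}

\subsection{Spaces, chains and spans}
Categories, operads, limits and fibres are meant in the $\infty$-categorical sense. Large categories are treated as small in a larger universe. We write $\cS$ for spaces, $\Fin$ for finite sets and $\ul n$ for $\{1,\dots,n\}$. The fibre of $Z\to P$ at $x$ is $Z_x$.

We fix $R$ and $d$. Tensor products of modules are taken over $R$, and $N[d]$ is the shift of $N$. The chains functor
\[
C\colon(\cS,\times)\to\Mod_R,\qquad C(E):=E\otimes R,
\]
is symmetric monoidal and preserves colimits. The space $\Pic(R)$ of invertible modules has a symmetric monoidal delooping $\bB\Pic(R)$. We identify $\bB\Pic(R)$ with its opposite in the way that is the identity on the morphism space $\Pic(R)$.

A morphism from $P$ to $Q$ in $\Span(\cS)$ is a diagram $P\ot Z\to Q$. Composition is by pullback, and the monoidal product is the product of spaces. Spans with invertible left leg form a copy of $\cS$. Dually, $\Cospan(\cS)$ is symmetric monoidal under disjoint union, and cospans with invertible right leg form a copy of $\cS$. We use the same constructions for the arrow category $\Fun([1],\cS)$.

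\subsection{Relative Day convolution}
Call a symmetric monoidal functor $\cA\to\cB$ a \emph{monoidal fibration} if it is a cocartesian fibration and tensor products of cocartesian morphisms are cocartesian. It is then a cocartesian fibration of operads \cite[\S1]{Ram}. Each $\phi\colon b_1\otimes\dots\otimes b_n\to b$ has a transport functor $\phi_!\colon\prod_i\cA_{b_i}\to\cA_b$.

\begin{thm}[{\cite[2.2.6.2, 2.2.6.7, 2.2.6.11]{HA}}; see also \cite{Win}]\label{thm:Day}
Let $\cA\to\cB$ and $\cA'\to\cB$ be monoidal fibrations. There are an operad $\cN$ over $\cB$ and a map of operads $\ev\colon\cN\times_\cB\cA\to\cA'$ over $\cB$ with the following properties.
\begin{itemize}
\item[(a)] For every operad $\cO$ over $\cB$, the map $\ev$ identifies operad maps $\cO\to\cN$ over $\cB$ with operad maps $\cO\times_\cB\cA\to\cA'$ over $\cB$.
\item[(b)] The objects of $\cN$ over $b$ are the functors $\cA_b\to\cA'_b$. The space of multimorphisms $(F_1,\dots,F_n)\to F$ over $\phi$ is the space of natural transformations $\phi_!\circ\prod_iF_i\Rightarrow F\circ\phi_!$.
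\end{itemize}
\end{thm}

The transformation in (b) is read off by applying $\ev$ to the multimorphism together with the cocartesian lifts of $\phi$ to $\cA$. Since $\ev$ is a map of operads, composition in $\cN$ is pasting of natural transformations.

\subsection{Poincar\'e duality spaces}\label{subsec:PD}
For a compact space $M$ there is an essentially unique local system $\omega_M\colon M\to\Mod_R$ with an $R$-linear equivalence $\lim_M\zeta\simeq\colim_M(\zeta\otimes\omega_M)$, natural in $\zeta\colon M\to\Mod_R$; this goes back to Klein \cite{Kle}. An \emph{oriented $R$-Poincar\'e duality space of dimension $d$} is a compact space $M$ with an equivalence between $\omega_M$ and the constant local system $R[-d]$.

For such an $M$ we obtain a natural equivalence
\[
\lim_{m\in M}\map(R,\zeta_m)\simeq\map\big(R[d],\colim_M\zeta\big).
\]
The left side is corepresented by the constant local system $R$. Its identity corresponds to the \emph{fundamental class} $[M]\colon R[d]\to C(M)$. Apply the Yoneda lemma and replace $\zeta$ by $L^{-1}\otimes\zeta$. We find that for all $\zeta$ and all $L\in\Pic(R)$, the map
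\begin{equation}\label{eq:PD}
\lim_{m\in M}\map(L,\zeta_m)\to\map\big(L[d],\colim_M\zeta\big),\qquad
\phi\mapsto\big(\colim_M\phi\big)\circ(L\otimes[M]),
\end{equation}
is an equivalence. The pair $(M,[M])$ depends functorially on the oriented Poincar\'e duality space, and it is all that we shall use.

\subsection{Frobenius algebras and coalgebras}
Let $\Gr\subset\Cospan(\cS)$ be the symmetric monoidal subcategory whose objects are finite sets, and whose morphisms from $B$ to $A$ are the cospans $B\to G\ot A$ with $G$ equivalent to a finite graph. It contains $\Fin$ and the \emph{vertex} $v=(\ul1\to\ul1\ot\emptyset)$.

A \emph{commutative Frobenius algebra} in a symmetric monoidal category $\cC$ consists of a symmetric monoidal functor $I\colon\Fin\to\cC$ and a morphism $t\colon I(\ul1)\to\one$. The composite $t\circ I(\ul2\to\ul1)$ is required to be the evaluation of a duality. The pair $(\Fin\subset\Gr,v)$ is an example.

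\begin{thm}[Barkan--Steinebrunner; for a proof see {\cite[Corollary A.1, Theorem 8.4]{BiaFin}}]\label{thm:BS}
For every symmetric monoidal category $\cC$, restriction to $\Fin$ and $v$ is an equivalence from the space of symmetric monoidal functors $\Gr\to\cC$ to the space of commutative Frobenius algebras in $\cC$.
\end{thm}

Passing to opposites, symmetric monoidal functors $\Gr^\op\to\cC$ correspond to \emph{Frobenius coalgebras}. Such a coalgebra is a symmetric monoidal functor $\Fin^\op\to\cC$, with value $x$ at $\ul1$ and comultiplication $\Delta$, together with a morphism $c\colon\one\to x$ such that $u=\Delta\circ c$ is the coevaluation of a duality. By \cite[Lemma 4.6.1.6]{HA}, this last condition holds if and only if
\begin{equation}\label{eq:dual}
\cC(x\otimes y,z)\to\cC(y,x\otimes z),\qquad\phi\mapsto(x\otimes\phi)\circ(u\otimes y),
\end{equation}
is an equivalence for all $y,z\in\cC$.

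\section{Graph cobordisms and their linearisation}\label{sec:grcob}
This section recalls the source of $\GFT_M$ and unwinds what is needed to map out of it.

\subsection{Graph cobordisms between spaces}
We use the definitions of \cite[\S3]{Bia}, in the form given in \cite[\S2]{BZ}.

\begin{defn}
The symmetric monoidal subcategory $\Gr_\cS\subset\Cospan(\Fun([1],\cS))$ has as objects the maps $A\to X$ from a finite set to a space. A morphism from $(B\to Y)$ to $(A\to X)$ is a diagram
\begin{equation}\label{eq:mor}
\begin{tikzcd}[row sep=12pt]
B\ar[r]\ar[d]&G\ar[d]&A\ar[l]\ar[d]\\
Y\ar[r]&W&X\ar[l]
\end{tikzcd}
\end{equation}
whose top row lies in $\Gr$ and whose right square is a pushout. It is \emph{idle} if both bottom maps are equivalences. The category $\GrCob$ is the symmetric monoidal localisation of $\Gr_\cS$ at the idle morphisms.
\end{defn}

The top row gives a symmetric monoidal functor $\Gr_\cS\to\Gr$. The preimage of $\Fin$ is the full subcategory of $\Fun([1],\cS)$ on the arrows with finite source. We regard a space $X$ as the object $(\emptyset\to X)$, which gives symmetric monoidal functors $\cS\to\Gr_\cS\to\GrCob$. We put $\fM_\Gr(Y,X):=\GrCob(Y,X)$.

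As observed in \cite{Bia}, \emph{idle morphisms lie over $\Fin$}. Indeed, for an idle morphism we have $H_*(G,A;\mathbb Z)\cong H_*(W,X;\mathbb Z)=0$. So each component of the graph $G$ is a tree and receives exactly one point of $A$.

\begin{defn}
The symmetric monoidal functor $\xi=\xi_d^R\colon\Gr\to\bB\Pic(R)$ is the one which is trivial on $\Fin$ and sends $v$ to $R[d]$. It is provided by Theorem~\ref{thm:BS}, since every pairing in $\bB\Pic(R)$ is perfect. We also write $\xi$ for the induced functors on $\Gr_\cS$, on $\GrCob$ and on their opposites. It is trivialised on $\cS$.
\end{defn}

\subsection{Enrichment}
We use enriched categories in the sense of \cite{GH}, with no completeness condition, as in \cite[\S5.3]{Bia}. Categories enriched in $\cS$ are Segal spaces. For a category $\cC$ and a map of spaces $S\to\cC^\simeq$, let $\cC|_S$ be the Segal space with objects $S$ and with the morphism spaces of $\cC$. This construction is functorial and preserves products, and it recovers every Segal space from its completion. Categories enriched in $\cS_{/\Pic(R)}$ are Segal spaces over $\bB\Pic(R)|_*$.

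The Thom spectrum functor $\Th\colon\cS_{/\Pic(R)}\to\Mod_R$ takes the colimit of a local system, and it is symmetric monoidal \cite{ABG}. Its right adjoint $\rho$ sends $N$ to the space of pairs $(L\in\Pic(R),\,L\to N)$. We use the same letters for the corresponding changes of enrichment.

\begin{defn}
Using $\xi$, regard $\GrCob|_{\cS^\simeq}$ as a symmetric monoidal Segal space over $\bB\Pic(R)|_*$, and put\footnote{In \cite{Bia} the space of objects is $\GrCob^\simeq$, which is identified there with $\cS^\simeq$. The proof of Lemma~\ref{lem:V} works for any space of objects on which $\xi$ is monoidally trivialised, so we do not need this identification.}
\[
\GrCob_!\xi:=\Th(\GrCob|_{\cS^\simeq}).
\]
Applying $\rho$ to the self-enriched category $\Mod_R$ gives another symmetric monoidal Segal space over $\bB\Pic(R)|_*$. Let $\cV\to\bB\Pic(R)$ be its completion.
\end{defn}

Thus $\cV$ is a symmetric monoidal category whose objects are $R$-modules. A morphism $N\to N'$ lying over $L$ is a map $L\otimes N\to N'$.

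\begin{lem}\label{lem:V}
The functor $\cV\to\bB\Pic(R)$ is a monoidal fibration with fibre $\Mod_R$ and transport $(N_i)\mapsto L\otimes\bigotimes_iN_i$. A symmetric monoidal functor $F\colon\GrCob^\op\to\cV$ over $\bB\Pic(R)$ induces, naturally in $F$, a symmetric monoidal enriched functor $(\GrCob_!\xi)^\op\to\Mod_R$ with the same effect on objects and on individual morphisms.
\end{lem}

\begin{proof}
A functor to a groupoid is a cocartesian fibration whose cocartesian morphisms are the equivalences, and these are closed under tensor products. Taking $L=R$ gives a fully faithful symmetric monoidal functor from $\Mod_R$ to the fibre. The identity of $L\otimes N$ defines an equivalence $N\to L\otimes N$ in $\cV$ lying over $L$. This shows that $\Mod_R$ is the whole fibre, and it gives the formula for transport.

As $\xi$ is trivialised on $\cS^\simeq$, the functor $F$ sends $\cS^\simeq$ to the core of the fibre. It therefore induces a symmetric monoidal map
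\[
\GrCob^\op|_{\cS^\simeq}\to\cV|_{\Mod_R^\simeq}\simeq\rho(\Mod_R)
\]
over $\bB\Pic(R)|_*$. Apply $\Th$ and compose with the counit $\Th\,\rho(\Mod_R)\to\Mod_R$.
\end{proof}

\section{Transfers and Poincar\'e duality}\label{sec:transfers}
From now on $M$ is an oriented $R$-Poincar\'e duality space of dimension $d$.

\subsection{Transfers}
\begin{defn}
Let $Z\to P$ be a map of spaces and let $L\in\Pic(R)$. A \emph{transfer} along $Z\to P$ with twist $L$ is a natural transformation
\[
\theta_E\colon L\otimes C(E)\to C(E\times_PZ),\qquad E\in\cS_{/P}.
\]
We write $\Tr(Z\to P;L)$ for the space of these.
\end{defn}

A transfer is determined by its values on points. We need this in several variables.

\begin{lem}\label{lem:points}
Let $P=P_1\times\dots\times P_n$ with $n\ge0$, let $Z\to P$ be a map and let $L\in\Pic(R)$. Consider natural transformations
\[
L\otimes C(E_1)\otimes\dots\otimes C(E_n)\to C\big((E_1\times\dots\times E_n)\times_PZ\big),\qquad E_i\in\cS_{/P_i}.
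\]
Restriction to the case in which all $E_i$ are points is an equivalence from the space of such transformations to $\lim_{x\in P}\map(L,C(Z_x))$.
\end{lem}

\begin{proof}
Let $j\colon P\to\prod_i\cS_{/P_i}$ be the inclusion of the points. The comma category of $j$ over $(E_1,\dots,E_n)$ is the space $\prod_iE_i$. The colimit of the constant functor $L$ over this space is $L\otimes\bigotimes_iC(E_i)$. So the source functor is the left Kan extension along $j$ of the constant functor $L$. The claim is its universal property.
\end{proof}

For a map $Z\to M\times P$ and $\theta\in\Tr(Z\to M\times P;L)$, define the \emph{slant product} $\theta/[M]\in\Tr(Z\to P;L[d])$ as the composite
\[
L\otimes R[d]\otimes C(E)\xrightarrow{\ [M]\times-\ }L\otimes C(M\times E)\xrightarrow{\ \theta_{M\times E}\ }C(E\times_PZ).
\]

\begin{lem}\label{lem:slant}
The slant product is an equivalence
\[
\Tr(Z\to M\times P;L)\xrightarrow{\ \simeq\ }\Tr(Z\to P;L[d]).
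\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:points}, the slant product is the limit over $x\in P$ of maps
\[
\lim_{m\in M}\map\big(L,C(Z_{(m,x)})\big)\to\map\big(L[d],C(Z_x)\big).
\]
The object $M\times\{x\}$ of $\cS_{/M\times P}$ is the colimit of its points, and the source and target of a transfer preserve colimits. Hence $\theta_{M\times\{x\}}\simeq\colim_m\theta_{(m,x)}$. So the displayed map is the equivalence \eqref{eq:PD} for the local system $\zeta_m=C(Z_{(m,x)})$.
\end{proof}

\subsection{The category of spans with a transfer}
Nothing in this subsection depends on $M$. Let $\cA\subset\Span(\Fun([1],\cS))$ be the wide symmetric monoidal subcategory of spans whose left leg is a pullback square. A morphism from $(E\to P)$ to $(E'\to Q)$ is thus a diagram
\begin{equation}\label{eq:A}
\begin{tikzcd}[row sep=12pt]
E\ar[d]&E\times_PZ\ar[l]\ar[d]\ar[r,"g"]&E'\ar[d]\\
P&Z\ar[l]\ar[r]&Q.
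\end{tikzcd}
\end{equation}
Consider the functor $\cA\to\Span(\cS)$ given by the bottom row. The morphisms over a given span form the space of maps $g$ over $Q$. So those with $g$ invertible are locally cocartesian. They are closed under composition and products, hence $\cA\to\Span(\cS)$ is a monoidal fibration. Its fibres are the categories $\cS_{/P}$, and transport along $\prod_iP_i\ot Z\to Q$ pulls $\prod_iE_i$ back to $Z$ and regards the result as a space over $Q$. Its restriction to $\cS\subset\Span(\cS)$ is $\Fun([1],\cS)$.

\begin{nota}
We put $\cB:=\Span(\cS)\times\bB\Pic(R)$. The objects of $\cB$ are spaces, and a morphism consists of a span and an invertible module. We regard $\cS$ as mapping to $\cB$ with trivial second component.
\end{nota}

\begin{prop}\label{prop:U}
There are a symmetric monoidal category $\cU$ and symmetric monoidal functors
\[
(\cS,\times)\xrightarrow{\ \iota\ }\cU\xrightarrow{\ q\ }\cB,\qquad
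\ev\colon\cU\times_{\Span(\cS)}\cA\to\cV,
\]
with $q\iota$ the standard functor and $\ev$ lying over $\bB\Pic(R)$, such that the following hold.
\begin{itemize}
\item[(a)] The functor $\iota$ is essentially surjective; we write $P$ for $\iota(P)$. The fibre of $\cU(P,Q)\to\cB(P,Q)$ over $(P\ot Z\to Q,L)$ is $\Tr(Z\to P;L)$.
\item[(b)] Morphisms in the image of $\iota$ carry the identity transfer. Composition and tensor product are given on transfers by
\[
(\theta'\circ\theta)_E\simeq\theta'_{E\times_PZ}\circ(L'\otimes\theta_E),\qquad
(\theta\otimes\theta')_{E\times E'}\simeq\theta_E\otimes\theta'_{E'},
\]
where $L'$ is the twist of $\theta'$.
\item[(c)] The restriction of $\ev$ to $\cS\times_{\Span(\cS)}\cA\simeq\Fun([1],\cS)$ is the symmetric monoidal functor $(E\to P)\mapsto C(E)$. In general, $\ev$ sends a transfer $\theta$ together with a diagram \eqref{eq:A} to $C(g)\circ\theta_E\colon L\otimes C(E)\to C(E')$.
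\end{itemize}
\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:Day} to the monoidal fibrations $\cA\times\bB\Pic(R)$ and $\Span(\cS)\times\cV$ over $\cB$. The objects of $\cN$ over $P$ are the functors $\cS_{/P}\to\Mod_R$. By Theorem~\ref{thm:Day}(a), the symmetric monoidal functor
\[
\Fun([1],\cS)\to\Mod_R,\qquad(E\to P)\mapsto C(E),
\]
corresponds to a map of operads $\iota\colon(\cS,\times)\to\cN$ over $\cB$. It sends $P$ to the chains functor on $\cS_{/P}$. Let $\cU\subset\cN$ be the full suboperad on the essential image of $\iota$, and let $q$ be the projection to $\cB$.

By Theorem~\ref{thm:Day}(b), the multimorphisms $(P_1,\dots,P_n)\to Q$ in $\cU$ lying over $(\prod_iP_i\ot Z\to Q,L)$ are exactly the natural transformations of Lemma~\ref{lem:points}. For $n=1$ this gives (a).

Let $\mu\colon(P_1,\dots,P_k)\to P_1\times\dots\times P_k$ be the image under $\iota$ of the tautological multimorphism. Its natural transformation is the K\"unneth equivalence. For $0\le k\le n$, precomposition with $\mu$ gives a map
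\[
\Mul_\cU(P_1\times\dots\times P_k,P_{k+1},\dots,P_n;Q)\to\Mul_\cU(P_1,\dots,P_n;Q).
\]
It covers an equivalence between the corresponding spaces for $\cB$. On fibres it restricts a natural transformation to product objects, which does not change its values on points. By Lemma~\ref{lem:points} it is therefore an equivalence. This says that $\cU$ is a symmetric monoidal category, with tensor products exhibited by the multimorphisms $\mu$. In particular $\iota$ and $q$ are symmetric monoidal. Part (b) follows because composition in $\cN$ is pasting.

The evaluation map of Theorem~\ref{thm:Day} restricts to a lax symmetric monoidal functor $\ev\colon\cU\times_{\Span(\cS)}\cA\to\cV$. The first statement of (c) holds by the definition of $\iota$. Every object of the source comes from $\Fun([1],\cS)$, so the structure maps of $\ev$ are K\"unneth equivalences and $\ev$ is symmetric monoidal. For the second statement of (c), factor \eqref{eq:A} as a cocartesian morphism followed by the morphism $g$ of $\cS_{/Q}$.
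\end{proof}

\subsection{The Frobenius coalgebra $M$}
Let $c\colon *\to M$ be the morphism of $\cU$ given by the span $*\ot M\xrightarrow{=}M$, the twist $R[d]$ and the transfer $[M]\times-$. By Proposition~\ref{prop:U}(b), if $\phi\colon M\times P\to Q$ has transfer $\theta$, then
\begin{equation}\label{eq:slant}
\phi\circ(c\otimes P)\quad\text{has transfer}\quad\theta/[M].
\end{equation}

\begin{prop}\label{prop:Frob}
The functor $\Fin^\op\to\cU$, $A\mapsto\iota(M^A)$, and the morphism $c$ form a Frobenius coalgebra.
\end{prop}

\begin{proof}
Put $u=\iota(\Delta)\circ c$, with $\Delta$ the diagonal of $M$. For spaces $P$ and $Q$ consider the diagram
\[
\begin{tikzcd}[row sep=14pt]
\cU(M\times P,Q)\ar[r]\ar[d,"q"]&\cU(P,M\times Q)\ar[r]\ar[d,"q"]&\cU(P,Q)\ar[d,"q"]\\
\cB(M\times P,Q)\ar[r]&\cB(P,M\times Q)\ar[r]&\cB(P,Q).
\end{tikzcd}
\]
The left horizontal maps are the maps \eqref{eq:dual} for $u$ and $q(u)$. The right ones compose with the projection $M\times Q\to Q$. We must show that the top left map is an equivalence.

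Composing with a morphism in the image of $\iota$ does not change the transfer, so the right square is a pullback. The composite of $u$ with the second projection $M\times M\to M$ is $c$, so the top composite is $\phi\mapsto\phi\circ(c\otimes P)$. By \eqref{eq:slant} and Lemma~\ref{lem:slant}, it is an equivalence on vertical fibres. So the outer rectangle is a pullback, and hence so is the left square.

The bottom left map sends $(M\times P\ot Z\to Q,L)$ to $(P\ot Z\to M\times Q,L[d])$. It is an equivalence, as both kinds of span are just spaces over $M\times P\times Q$.
\end{proof}

Mapping into $M$ turns pushouts into pullbacks and disjoint unions into products. It thus gives a symmetric monoidal functor $M^{(-)}\colon\Gr^\op\to\Span(\cS)$, which sends $B\to G\ot A$ to $M^A\ot M^G\to M^B$.

\begin{cor}\label{cor:lift}
The functor $(M^{(-)},\xi)\colon\Gr^\op\to\cB$ has a symmetric monoidal lift $s_M\colon\Gr^\op\to\cU$. It extends the lift $A\mapsto\iota(M^A)$ on $\Fin^\op$, sends $v$ to $c$, and depends functorially on $(M,[M])$.
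\end{cor}

\begin{proof}
The equivalence of Theorem~\ref{thm:BS} is natural in $\cC$. So it identifies the space of lifts of $(M^{(-)},\xi)$ with the space of lifts of its Frobenius coalgebra. That coalgebra consists of $A\mapsto M^A$ and $(*\ot M\xrightarrow{=}M,R[d])$. Proposition~\ref{prop:Frob} provides a lift of it, functorially in $(M,[M])$.
\end{proof}

\begin{nota}
For a morphism $G=(B\to G\ot A)$ of $\Gr$, we denote the transfer of $s_M(G)$ by $\theta^G\in\Tr(M^G\to M^A;\xi(G))$.
\end{nota}

\section{Construction of \texorpdfstring{$\GFT_M$}{GFT}}\label{sec:GFT}

\begin{proof}[Proof of Theorem~\ref{thm:A}, except for (ii)]
Mapping into $M$ turns a diagram \eqref{eq:mor} into a diagram \eqref{eq:A}. It therefore gives a symmetric monoidal functor
\[
\Gr_\cS^\op\to\cA,\qquad(A\to X)\mapsto(M^X\to M^A),
\]
lying over $M^{(-)}\colon\Gr^\op\to\Span(\cS)$. Together with $s_M$, this defines the first arrow in
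\[
F_M\colon\Gr_\cS^\op\longrightarrow\cU\times_{\Span(\cS)}\cA\xrightarrow{\ \ev\ }\cV.
\]
The composite is symmetric monoidal and lies over $\xi$. By Proposition~\ref{prop:U}(c), it sends $(A\to X)$ to $C(M^X)$, and it sends the morphism \eqref{eq:mor} to
\begin{equation}\label{eq:formula}
\xi(G)\otimes C(M^X)\xrightarrow{\ \theta^G\ }C(M^X\times_{M^A}M^G)\simeq C(M^W)\longrightarrow C(M^Y).
\end{equation}

Over $\Fin^\op$ the functor $s_M$ factors through $\iota$. So there $F_M$ is just the functor $(A\to X)\mapsto C(M^X)$, with its usual functoriality in $X$. Idle morphisms lie over $\Fin$ and are equivalences on $X$, so $F_M$ inverts them. It thus descends to a symmetric monoidal functor $\GrCob^\op\to\cV$ over $\bB\Pic(R)$. Lemma~\ref{lem:V} turns this into the required functor $\GFT_M$, which satisfies (i).

The category $\cU$ and the functor $\ev$ do not depend on $M$, while $s_M$ and the functor $\Gr_\cS^\op\to\cA$ are functorial in $(M,[M])$. Descent to a localisation is unique when it is possible, and Lemma~\ref{lem:V} is natural. Hence $\GFT_M$ is functorial in $(M,[M])$. So is the identification of $F_M|_{\cS^\op}$ with $C(M^{(-)})$. This proves (iii).
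\end{proof}

\section{The basic string operations}\label{sec:basic}
It remains to prove property (ii).

\subsection{The operations (1) and (2)}
We have just seen that $F_M$ restricts to $C(M^{(-)})$ on $\cS^\op$. This is operation (1).

For $Y=X\sqcup *$, take the diagram \eqref{eq:mor} with $A=B=\emptyset$, $G=*$ and $W=Y$. Its top row is the composite of $\emptyset\to\ul1$ and $v$. So $\xi(G)\simeq R[d]$, and $\theta^G$ is the transfer $[M]\times-$ of $c$. By \eqref{eq:formula} we obtain operation (2).

\subsection{The Chas--Sullivan operation as a transfer}
Now let $M$ be a closed topological manifold, and write $\Delta\subset M^2$ for the diagonal. By \cite{Kis}, the diagonal has an open neighbourhood $U$ such that $\pr_2\colon U\to M$ is an $\mathbb R^d$-bundle with zero section $\Delta$. This is the normal bundle. The spaces $U\setminus\Delta$ and $M^2\setminus\Delta$ are also fibre bundles over $M$ via $\pr_2$. So the modules
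\[
T_y:=\cof\big(C(U_y\setminus y)\to C(U_y)\big)\simeq\cof\big(C(M\setminus y)\to C(M)\big)
\]
form a local system $T$ on $M$. The fundamental class gives a map of local systems
\[
o_y\colon R[d]\xrightarrow{\ [M]\ }C(M)\to T_y.
\]
An $R$-orientation of the manifold $M$ amounts to a class $[M]$ for which $o$ is an equivalence. That this agrees with Subsection~\ref{subsec:PD} is classical Poincar\'e duality, in the form $\omega_M\simeq T^{-1}$. The equivalence $o$ is the induced orientation of the normal bundle.

For $E\in\cS_{/M^2}$ and $V\subset M^2$, put $E|_V:=E\times_{M^2}V$. Define, naturally in $E$,
\begin{align*}
\tau_E\colon C(E)&\to\cof\big(C(E|_{M^2\setminus\Delta})\to C(E)\big)\\
&\simeq\cof\big(C(E|_{U\setminus\Delta})\to C(E|_U)\big)
\simeq\colim_{E|_\Delta}T\simeq R[d]\otimes C(E|_\Delta).
\end{align*}
The first equivalence is excision: $M^2$ is the pushout of $U\ot U\setminus\Delta\to M^2\setminus\Delta$, and pushouts of spaces are stable under pullback. The second holds because $U\simeq\Delta$ and $E|_{U\setminus\Delta}\to E|_U$ is pulled back from the spherical fibration $U\setminus\Delta\to M$. The third is the Thom isomorphism, induced by $o^{-1}$.

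Suppose that $Y$ is obtained from $X$ by attaching a 1-cell along $\ul2\to X$. For $E=M^X$ we have $E|_\Delta\simeq M^Y$, and $\tau_E$ is the collapse map followed by the Thom isomorphism. So operation (3) is by definition the effect of $\tau_{M^X}$ on homotopy groups.

After a shift, $\tau$ is an element of $\Tr(M\xrightarrow{\Delta}M^2;R[-d])$. We compute its slant product on points. For $E=M\times\{y\}$, the restrictions of $E$ to $M^2\setminus\Delta$, $U\setminus\Delta$ and $U$ are the fibres $M\setminus y$, $U_y\setminus y$ and $U_y$ of $\pr_2$. Hence $\tau_E$ is the composite
\[
C(M)\to T_y\xrightarrow{\ o_y^{-1}\ }R[d].
\]
Its composite with $[M]$ is $o_y^{-1}\circ o_y\simeq\Id$, naturally in $y$. By Lemma~\ref{lem:points} we conclude that
\begin{equation}\label{eq:tau}
\tau/[M]\simeq\Id\quad\text{in }\Tr(M\xrightarrow{=}M;R).
\end{equation}

\subsection{The operation (3)}
Let $e=(\ul1\to *\ot\ul2)$ be the morphism of $\Gr$ given by a single edge. The graph cobordism attaching a 1-cell is the diagram \eqref{eq:mor} with $B=\emptyset$, $G=*$, $A=\ul2$ and $W=Y$, followed by the inverse of the idle morphism $(\emptyset\to X)\to(\ul2\to X)$. The functor $F_M$ sends this idle morphism to the identity of $C(M^X)$. The top row of the diagram is the composite of $\emptyset\to\ul1$ and $e$, so it has the same twist and transfer as $e$. By \eqref{eq:formula}, the resulting operation is $\theta^e$ evaluated at $M^X\to M^2$.

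Attaching a vertex and joining it by an edge to an existing point changes nothing. In $\Gr$ this reads
\[
(v\sqcup\ul1)\circ e\simeq\Id_{\ul1}.
\]
Applying $\xi$ gives $\xi(e)\otimes R[d]\simeq R$, and we use this to identify $\xi(e)$ with $R[-d]$. Applying $M^{(-)}$ gives the identity $\pr_2\circ\Delta=\Id_M$. Applying the lift $s_M$ gives a homotopy $s_M(e)\circ(c\otimes M)\simeq\Id_M$ lying over these two identifications. By \eqref{eq:slant}, this means that
\[
\theta^e/[M]\simeq\Id\quad\text{in }\Tr(M\xrightarrow{=}M;R).
\]
Comparing with \eqref{eq:tau} and using Lemma~\ref{lem:slant}, we obtain $\theta^e\simeq\tau$. Thus $\GFT_M$ induces operation (3), already at the level of $R$-modules. The proof of Theorem~\ref{thm:A} is complete.\qed

\end{document}
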